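# On the Size Dependence of the Violations of Local Equilibrium and Linear Response

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the leading violations of local equilibrium and of Fourier's law for lattices of oscillators that exchange energy stochastically, in 1–3 dimensions. The conductivity depends on temperature and the bath temperatures are arbitrary. We prove that the fourth momentum cumulant is proportional to $(\nabla T/T)^2$, with an explicit positive coefficient that grows as $L$ in chains and bars and as $\log L$ in squares. In cubes the coefficient stays bounded. Whenever it diverges, the same coefficient determines the corrections to the heat flow and to all one-site equations of state.

---

A conducting body is usually described by giving each point a temperature and applying equilibrium relations there. Aoki and Kusnezov [1] measured the error of this description in simulations of the $\phi^4$ and Fermi–Pasta–Ulam (FPU) lattices. They found relative deviations of the form

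$$\delta A/A\approx C_A\,(\nabla T/T)^2. \tag{1}$$

For the fourth momentum cumulant and the heat flow, $C_A$ grew roughly in proportion to the length $L$. They left open how the coefficients depend on the parameters of the model, and why a local quantity should depend on $L$ at all.

A likely cause is the long-range correlation of diffusive steady states [2,3]. Fluctuating hydrodynamics predicts, for example, that it adds a term proportional to $L(\nabla T)^2$ to the pressure of a fluid [4]. Such corrections have been computed rigorously in the Kipnis–Marchioro–Presutti model and its relatives [5–8], where the diffusivity is constant and the correlation equations close. When the equations do not close, local equilibrium has been assumed in order to solve them [9]. Refinements of the entropy method [10,11] give Gaussian fluctuations for a reaction–diffusion steady state [12] and for nonlinear gradient exclusion on a torus [13]. Neither result identifies a local correction in a boundary-driven system, and in two dimensions that correction is only of order $L^{-2}\log L$.

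In this paper we prove (1), with its coefficient, for a class of nonlinear conductors whose correlation equations do not close. We use no closure assumption and no expansion in the temperature difference. The bulk dynamics is stochastic, so the deterministic lattices of [1] are not covered. The proof builds on the entropy inequality of [10], the flows of [11] and the idea of a second-order Boltzmann–Gibbs principle [14].

The sites are $x\in\Lambda=\{1,\dots,L-1\}\times(\mathbb Z/N\mathbb Z)^{d-1}$, with $d\le3$ and $3\le N\le L$. Put $V=|\Lambda|$ and $u_x=x_1/L$. The layers $x_1=0$ and $x_1=L$ are baths at fixed temperatures $T_+>T_->0$. Each site carries an $n$-component oscillator with energy $e_x$ and density of states proportional to $e^{k-1}$, where $k\ge1$. This may be the quartic oscillator $|p|^2/2+|\phi|^4/4$ with $n\ge2$ and $k=3n/4$, or the harmonic one with $k=n$.

A site sends an energy packet $\alpha$ to each neighbour at rate

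$$v(\alpha)\,w_\alpha(e_x)\,d\alpha,\qquad w_\alpha(e)=(1-\alpha/e)^{k-1}\,1(e>\alpha).$$

Bath sites absorb packets and emit them at rate $v(\alpha)e^{-\alpha/T_\pm}d\alpha$. These rates are of the factorizing type of [15], and they satisfy detailed balance at equal temperatures. We assume that $v$ is bounded, nonincreasing and integrable, with $v(\alpha)\ge c(1+\alpha)^{-C}$.

After each exchange, the oscillators involved are redrawn microcanonically. A one-site observable therefore reduces to a function $A(e)$, which we take to be polynomially bounded. Its thermal average is $A_{\rm eq}(T)$. Define

$$h(e)=\int\alpha\, v\,w_\alpha(e)\,d\alpha,\qquad a(e)=\int\alpha^2 v\,w_\alpha(e)\,d\alpha,$$

$$\kappa=h_{\rm eq}',\qquad \sigma=a_{\rm eq}=T^2\kappa=\int\alpha^2v\,e^{-\alpha/T}d\alpha,\qquad s=\tfrac12(\sigma'/\kappa)'.$$

Here $\kappa(T)$ is the conductivity. The quantity $2T^2s$ is the variance of $\alpha$ under the weight $\alpha^2ve^{-\alpha/T}$, so $s>0$.

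Let $\tau(u)$ be the profile predicted by Fourier's law, so that $h_{\rm eq}(\tau(u))$ is linear in $u$. Write $\tau_x=\tau(u_x)$, $\beta=1/\tau$ and $\nabla\tau=\tau'/L$. The mean current across a bond is $h(e_x)-h(e_y)$. In the steady state $\langle\cdot\rangle$ we therefore have, exactly,

$$\langle h(e_x)\rangle=h_{\rm eq}(\tau_x),\qquad J=-\kappa(\tau)\nabla\tau. \tag{2}$$

The measured temperature is $T_x=\langle p_x^2\rangle=\langle e_x\rangle/k$, where $p_x$ is one momentum component. The violation of local equilibrium is

$$\delta A_x=\langle A(e_x)\rangle-A_{\rm eq}(T_x).$$

Let $G=(-\Delta)^{-1}$ be the lattice Green matrix vanishing on the baths. Then $g=V^{-1}\operatorname{tr}G$ is the mean electrical resistance from a site to the baths, and

$$g=\frac{L}{6N^{d-1}}+1_{d=2}\frac{\log N}{2\pi}+O(1).$$

An overbar denotes the average over $\Lambda$. We write $X\simeq Y$ if $\overline{\theta(u_x)(X_x-Y_x)}=o(g/L^2)$ for every smooth function $\theta$ on $[0,1]$.

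**Theorem.** *The steady state exists and is unique. Let $L\to\infty$, with any choice of $N=N(L)$.*

*(i) For every $A$ and every smooth $\theta$, $\ \overline{\theta\,\delta A}=O(g/L^2)$.*

*(ii) If $g\to\infty$, then*

$$\delta A_x\simeq\tfrac12A_{\rm eq}''(\tau_x)\,\mathcal C_x\,(\nabla\tau)^2,\qquad 
\mathcal C_x=\frac1k\left[\bar s(u_x)\frac{L\,u_x(1-u_x)}{N^{d-1}}+1_{d=2}\,s(\tau_x)\frac{\log N}{2\pi}\right]. \tag{3}$$

*Here $\bar s(u)$ is the average of $s(\tau(u'))$ with weight $\int_0^\infty \pi_t(u,u')^2dt$, and $\pi_t$ is the Dirichlet heat kernel of $-\kappa^{1/2}\partial_u^2\kappa^{1/2}$ on $[0,1]$, with $\kappa=\kappa(\tau(u))$.*

*(iii) If $g$ stays bounded, the order in (i) is attained: the average of $\beta'^2\,[\delta a-(\sigma'/\kappa)\delta h]$ lies between two positive multiples of $L^{-2}$.*

We first draw the consequences and then give the proof. In the next three sections $g\to\infty$. We also use the following bound, proved at the end, which makes products of two deviations negligible:

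$$\overline{\big(\langle A(e_x)\rangle-A_{\rm eq}(\tau_x)\big)^2}=o(g/L^2). \tag{4}$$

**Local Equilibrium:** For $A=p^4$ we have $A_{\rm eq}=3T^2$, so

$$\delta_{LE}\equiv\frac{\langle p_x^4\rangle-3T_x^2}{3T_x^2}\simeq\mathcal C_x\left(\frac{\nabla\tau}{\tau}\right)^2. \tag{5}$$

Since $\mathcal C_x>0$, the Maxwellian is violated for every $T_+\neq T_-$, with no threshold. No higher powers of the gradient appear at this order in $L$, even for large temperature ratios.

At fixed width the coefficient grows as $L$ in every dimension. The simulations of [1] used widths between 3 and 20, and also found linear growth. In a square the growth is logarithmic, and in a cube it is absent by (i).

Cumulants of order six and higher are $\simeq0$. Indeed, the Hermite polynomial of degree $2j$ at variance $\tau$ has thermal average proportional to $(T-\tau)^j$. By (4), the cumulant agrees with the mean of that polynomial to the present accuracy.

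The power law $\kappa\propto T^{-\gamma}$, with $-1\le\gamma<2$, is the limit as $\alpha_0\to0$ of the admissible choices $v=(\alpha+\alpha_0)^{-1-\gamma}(1+\alpha_0\alpha)^{-2}$. We take this limit after $L\to\infty$. Then $s$ and $\bar s$ tend to $1-\gamma/2$, and at the centre of a chain

$$C_{LE}=\frac{2-\gamma}{8k}\,L.$$

**Linear Response:** Applied to the measured temperatures on a longitudinal bond $(x,x')$, Fourier's law predicts $J_{LR}=h_{\rm eq}(T_x)-h_{\rm eq}(T_{x'})$. By (2), $J-J_{LR}=\delta h_x-\delta h_{x'}$. Sum by parts against a function $\theta$ that vanishes near the baths, and use (3) and (4). For $\delta_{LR}=(J-J_{LR})/J$ this gives

$$\delta_{LR}\simeq\frac1{2\kappa}\frac{d}{d\tau}\left[\kappa'\,\mathcal C\,(\nabla\tau)^2\right], \tag{6}$$

where the derivative is taken along the profile, in the weak sense. The bracket is $\tau^2\kappa'$ times the right side of (5), so one violation determines the other. In the power-law limit,

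$$\delta_{LR}\simeq-\frac{\gamma(\gamma-1)}2\,\delta_{LE}-\frac{\gamma(2-\gamma)}{4k}\,\frac{1-2u}{N^{d-1}}\,\frac{\nabla\tau}{\tau}. \tag{7}$$

On the midplane, $C_{LR}/C_{LE}=-\gamma(\gamma-1)/2$. For $\gamma>1$ or $\gamma<0$ the signs $C_{LE}>0>C_{LR}$ are those reported in [1]. Away from the midplane of a bar, (7) contains a term linear in the gradient, which the even expansion proposed in [1] does not allow.

**Equation of State:** If $A_{\rm eq}\propto T^j$, then (3) gives

$$\delta A/A_{\rm eq}\simeq\tfrac12\,j(j-1)\,\delta_{LE}.$$

For example, $|\phi|^2$ in the quartic oscillator has $j=1/2$ and relative deviation $-\delta_{LE}/8$. Every one-site equation of state with $A_{\rm eq}''\ne0$ thus depends on the dimensions of the sample. The energy has $j=1$, because our potentials are homogeneous, and it receives no correction.

**Steady State:** We begin the proof. The jump rates are bounded and the process is Feller. Let $\varrho_e(\alpha)=\int_\alpha^e v(\alpha')w_{\alpha'}(e)\,d\alpha'$. This is nondecreasing in $e$, while

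$$\varrho_e(e-y)=\int_0^y v(e-t)(t/e)^{k-1}dt$$

is nonincreasing in $e$. Draw the packet by solving $\varrho_e(\alpha)=\xi$ with $\xi$ uniform on $[0,\int v]$, and take $\alpha=0$ if there is no solution. Both the packet and the remaining energy are then nondecreasing in $e$. Injection rates increase with the bath temperature. Comparison with the equilibrium dynamics at $T_\pm$, followed by time averaging, gives a stationary measure $\mu$ lying stochastically between the two Gibbs states.

Jumps preserve absolute continuity. Also, by injecting energy and passing part of it along each row, the process started at $e$ acquires a component with positive density on $e+(0,\infty)^\Lambda$. Hence a stationary measure has no singular part, and no two are mutually singular. This proves uniqueness.

Let $\nu$ be the product of the Gibbs laws at the temperatures $\tau_x$. Put $f=d\mu/d\nu$ and $\psi=\sqrt f$. We use the following conventions.

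- A function is *centered* if its $\nu$-mean is zero, and $\|\cdot\|_\nu$ is the norm of $L^2(\nu)$.
- The Euclidean norm is $|\cdot|$. The operator and Hilbert–Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$. Functions of $x$ also denote diagonal matrices.
- $X\prec Y$, or $X=O_\prec(Y)$, means $|X|\le(\log L)^CY$ up to an error smaller than every power of $L$.

Under both $\mu$ and $\nu$, the energies have uniform exponential tails. When integrating polynomially bounded functions, we may therefore assume that all energies and packets are below $\log^2L$. Pointwise uses of $\prec$ refer to this set.

Let $t_xF(e)=F(e+\alpha\delta_x)$, with $t_x=1$ on the baths. A change of variables gives

$$E_\nu[w_\alpha(e_x)F]=e^{-\alpha\beta_x}E_\nu[t_xF]. \tag{8}$$

For a bond $b=\{x,y\}$ put $\beta_b=\max(\beta_x,\beta_y)$, and define

$$\mathcal D=\sum_b\int v\,e^{-\alpha\beta_b}\|t_x\psi-t_y\psi\|_\nu^2\,d\alpha,\qquad m=\frac{Vg}{L^2},\qquad q=m+L^2\mathcal D.$$

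Note that $m\ge c>0$. A main step will be to show that $q=O(m)$.

Let $E_I$ integrate out the sites of $I$ under $\nu$. Put $Q_I=1-E_I$ and $n_x=\|Q_x\psi\|_\nu^2$, so that $\|Q_I\psi\|_\nu^2\le\sum_{x\in I}n_x$. Writing a variance with two independent copies gives

$$n_x\le C\int(1+\alpha)^{k-1}e^{-\alpha\beta_x}\|t_x\psi-\psi\|_\nu^2\,d\alpha.$$

Telescope $t_x\psi-\psi$ along the row from $x$ to the hot bath, on which $\beta_b\le\beta_x$. The lower bound on $v$ then gives

$$\sum_xn_x\prec L^2\mathcal D. \tag{9}$$

If $B$ is centered and depends on a bounded set $I$ of sites, then

$$|\langle B\rangle|=\big|E_\nu[Q_I\psi\;B\,(\psi+E_I\psi)]\big|\le C\sum_{x\in I}\sqrt{n_x}. \tag{10}$$

The stationary measure of jumps $e\to e'$ is finite and has equal marginals. The increment of any truncation of $\log f$ therefore integrates to zero against it. Use $e^z\ge1+z$ and remove the truncation by dominated convergence. This shows that $\sqrt{f(e')/f(e)}-1$ has nonnegative integral. By (8), it follows that

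$$\mathcal D\le\sum_{x}\sum_{y\sim x}\int v\,e^{-\alpha\beta_x}\big(\|t_y\psi\|_\nu^2-\|t_x\psi\|_\nu^2\big)d\alpha
=\sum_{y\in\Lambda}\int v\,e^{\alpha\beta_y}(\Delta e^{-\alpha\beta})_y\big(\langle w_\alpha(e_y)\rangle-e^{-\alpha\beta_y}\big)d\alpha,$$

where the first sum includes bath sites. Taylor's formula gives

$$e^{\alpha\beta_y}(\Delta e^{-\alpha\beta})_y=L^{-2}(\beta'^2\alpha^2-\beta''\alpha)+O\big(L^{-4}(1+\alpha)^4e^{C\alpha/L}\big). \tag{11}$$

The $\beta''$ term drops out by (2). With (10) and the exponential tails, we obtain

$$L^2\mathcal D\le\sum_x\beta'(u_x)^2\big(\langle a(e_x)\rangle-\sigma(\tau_x)\big)+O\Big(L^{-2}\sum_x\sqrt{n_x}\Big). \tag{12}$$

**Flux Estimates:** Define commuting operators

$$M_x\Phi(e)=\int w_\alpha(e_x)\,\Phi(e-\alpha\delta_x)\,d\alpha-\tau_x\Phi(e),\qquad \eta_x=M_x1=e_x/k-\tau_x.$$

If $\Phi$ does not depend on $e_x$, then $M_x\Phi=\eta_x\Phi$. By (8), $M_x\Phi$ is always centered, and

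$$(M_xA)_{\rm eq}(T)=(T-\tau_x)A_{\rm eq}(T).$$

Conversely, a centered $A$ equals $M_xA_1$ for the polynomially bounded function

$$A_1(e)=\beta_x^2e^{1-k}\int_e^\infty A(t)\,t^{k-1}e^{-\beta_x(t-e)}dt-\beta_xA(e).$$

Applying this twice gives, with $F_x$ a centered one-site function,

$$A(e_x)=A_{\rm eq}(\tau_x)+A_{\rm eq}'(\tau_x)\eta_x+\tfrac12A_{\rm eq}''(\tau_x)M_x^21+M_x^2F_x. \tag{13}$$

Put $\hat h_x=h(e_x)-h_{\rm eq}(\tau_x)$. Then

$$\hat h_x=M_xr_x,\qquad k\eta_x\hat h_x-a(e_x)=kM_x^2r_x. \tag{14}$$

Here $r_x(e)$ is the average of $\beta_x\int_t^\infty\alpha v(\alpha)e^{-\beta_x(\alpha-t)}d\alpha$ over $t=e\xi$, where $\xi$ has the Beta$(1,k-1)$ law ($\xi=1$ if $k=1$). To verify (14), compare thermal averages, which are Laplace transforms. They agree because $t$ is exponentially distributed in equilibrium and $\operatorname{Cov}_T(e,h)=\sigma(T)$. We note that $E_\nu r_x=\kappa(\tau_x)$ and $r_x(e)\ge c(1+e)^{-C}$.

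Below, all matrices and vector fields are polynomially bounded in $L$ and in the energies.

**Lemma 1.** *There are matrices $O_\alpha$, with $\|O_\alpha\|\le C(1+\alpha)$, such that for any field $\Phi$ and $S=O_\alpha G^{1/2}\Phi$,*

$$\Big|\sum_x\langle M_x\Phi_x\rangle\Big|^2\le2\mathcal D\int\frac{d\alpha}{v(\alpha)}\sum_b\sum_{y\in b}e^{-\alpha\beta_y}\|S_b\,t_y\psi\|_\nu^2. \tag{15}$$

*In particular, for any matrix $K$,*

$$\sum_x\langle M_x(K\Phi)_x\rangle\prec\|G^{1/2}K\|\sqrt{\mathcal D}\,\Big\langle|\Phi|^2+\sum_y\sup_{\alpha<e_y}|\Phi(e-\alpha\delta_y)-\Phi(e)|^2\Big\rangle^{1/2}. \tag{16}$$

*Proof.* By (8), $\langle M_x\Phi_x\rangle=\int e^{-\alpha\beta_x}E_\nu[\Phi_xz_x]\,d\alpha$, where $z_x=t_xf-f$ vanishes on the baths. For any such $z$, set $(\Gamma z)_b=e^{-\alpha\beta_b}\nabla_bz$.

The difference $\nabla_b(e^{-\alpha\beta}z)-(\Gamma z)_b$ vanishes on transverse bonds. On a longitudinal bond it is at most $(C\alpha/L)e^{-\alpha\beta_y}|z_y|$, where $y$ is the hotter endpoint. Moreover, $e^{-\alpha\beta_y}|z_y|$ is at most the sum of $|\Gamma z|$ along the row from $y$ to the hot bath. Hence

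$$|G^{-1/2}e^{-\alpha\beta}z|=|\nabla(e^{-\alpha\beta}z)|\le C(1+\alpha)|\Gamma z|.$$

Let $O_\alpha$ be the transpose of the map $\Gamma z\mapsto G^{-1/2}e^{-\alpha\beta}z$, extended by zero on the orthogonal complement. Then $\Phi\cdot e^{-\alpha\beta}z=S\cdot\Gamma z$. Factor $t_xf-t_yf=(t_x\psi-t_y\psi)(t_x\psi+t_y\psi)$ and apply Cauchy–Schwarz to get (15).

For (16), use $e^{-\alpha\beta_y}\|S_bt_y\psi\|_\nu^2=\langle w_\alpha(e_y)S_b(e-\alpha\delta_y)^2\rangle$ when $y\in\Lambda$. For a bath site the same term is $e^{-\alpha\beta_y}\langle S_b^2\rangle$. ∎

The next estimate loses no logarithm in its main term, which is essential when $d=2$.

**Lemma 2.** *Partition $\Lambda$ into blocks of at most $2\ell$ sites, with $\ell$ fixed. Let $B_x$ be centered and depend only on the block containing $x$, with polynomial growth uniform in $x$ and $L$. Suppose that $\|\sum_{x\in I}c_xB_x\|_\nu\le\rho|c|$ in each block $I$. Then*

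$$\Big|\sum_x\langle M_x(KB)_x\rangle\Big|\le C\rho\,\|G^{1/2}K\|_2\sqrt{\mathcal D}+O_\prec\big(L\,\|G^{1/2}K\|\,\mathcal D\big), \tag{17}$$

*where $C$ does not depend on $\ell$. Also,*

$$\Big\langle\Big(\sum_xc_xB_x\Big)^2\Big\rangle\prec|c|^2q. \tag{18}$$

*Proof.* Put $S_I=\sum_{x\in I}c_xB_x$. For any $\chi$, the diagonal terms of $\|\sum_IS_IE_I\chi\|_\nu^2$ sum to at most $\rho^2|c|^2\|\chi\|_\nu^2$. Integrating over the two blocks involved shows that its off-diagonal terms equal those of $\|\sum_IE_IS_I\chi\|_\nu^2$. Since $E_IS_I\chi=E_IS_IQ_I\chi$,

$$\Big\|\sum_IS_I\chi\Big\|_\nu\le\rho|c|\,\|\chi\|_\nu+\Big\|\sum_IE_IS_IQ_I\chi\Big\|_\nu+\Big\|\sum_IS_IQ_I\chi\Big\|_\nu. \tag{19}$$

Taking $\chi=\psi$ and using (9) gives (18).

Now let $c$ be row $b$ of $R=O_\alpha G^{1/2}K$, and take $y\in b$. Apply (19) to $\chi=t_y\psi$, omitting the block that contains $y$, and multiply by $e^{-\alpha\beta_y/2}$. The first term is at most $C\rho|c|e^{-c_0\alpha}$, with $c_0>0$, by the tail bound. In the other two, $t_y$ commutes with all the operators, and $e^{-\alpha\beta_y/2}t_y$ is a contraction by (8). We may therefore replace $\chi$ by $\psi$ there.

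For the omitted block, write $t_y\psi=E_I\psi+t_yQ_I\psi$. The two parts contribute at most $\rho|c|e^{-\alpha\beta_y/2}$ and $O_\prec(\|R\|\,\|Q_I\psi\|_\nu)$. Restoring this block in the last two sums of (19) costs a term of the second kind.

Finally, $\sum_b\|\sum_xR(b,x)X_x\|_\nu^2\le\|R\|^2\sum_x\|X_x\|_\nu^2$ for any functions $X_x$. Thus, for $\alpha\le\log^2L$, the double sum in (15) is at most

$$C\rho^2e^{-c\alpha}\|R\|_2^2+O_\prec\Big(\|R\|^2\sum_xn_x\Big).$$

Integrating in $\alpha$ and using (9) proves (17). ∎

**Slow Modes:** Let $P_\delta$ project onto the eigenvalues of $-\Delta$ not exceeding $L^{2\delta-2}$. The eigenvectors are trigonometric, with entries $O(V^{-1/2})$. So $P_\delta$ has rank $O(L^{3\delta})$ and entries $O(L^{3\delta}/V)$. By (18),

$$\langle|P_\delta\eta|^2\rangle\prec L^{3\delta}q. \tag{20}$$

Rare large values of these modes must be controlled more sharply. The positivity of $r_x$ does this for any pair of bath temperatures.

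**Lemma 3.** *For fixed $0<\delta\le1/100$,*

$$\big\langle|P_\delta\eta|^2\,1(|P_\delta\eta|>2L^{7\delta})\big\rangle\prec L^{-2\delta}q.$$

*Proof.* Write $P=P_\delta$ and $|\xi|_*=|G^{1/2}P\xi|/L$, so that $L^{-\delta}|P\xi|\le|\xi|_*\le|P\xi|$. With $z=L^{6\delta}$, set

$$\Psi=(|\eta|_*-z)_+^2,\qquad\zeta=(1-z/|\eta|_*)_+,\qquad Y=\zeta P\eta,\qquad\chi=1(|\eta|_*>z/2).$$

Since $\Psi$ is the squared distance to a ball, its Taylor remainder for an increment $\xi$ is at most $|\xi|_*^2$. For the same reason, $Y$ is 1-Lipschitz in $|\cdot|_*$. A jump, or a shift in one energy, moves $\eta$ by $O_\prec(L^{3\delta/2}V^{-1/2})$ in this seminorm. It changes $\Psi$ or $Y$ only if $\chi=1$. It changes $Y$ by $O_\prec(L^{5\delta/2}V^{-1/2}\chi)$ in Euclidean norm, and each entry of $Y$ by $O_\prec(L^{4\delta}\chi/V)$.

The drift of $\eta$ is $-G^{-1}\hat h/k$, and $\sum_{\{x,y\}}|\delta_x-\delta_y|_*^2=L^{-2}\operatorname{tr}P$. Stationarity of $\Psi$ and (14) therefore give

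$$\sum_x\langle Y_xM_xr_x\rangle\le O_\prec(L^{3\delta}\langle\chi\rangle).$$

Put $\Phi_x=Y_xr_x$. The bounds on the changes of $Y$ give

$$\sum_xM_x\Phi_x=\sum_xY_xM_xr_x+O_\prec(L^{4\delta}\chi),$$

$$\sum_xM_x(P\Phi)_x=\zeta\sum_xr_x(P\eta)_x^2+O_\prec\big(L^{7\delta}\chi+L^{3\delta}V^{-1/2}|Y|\big).$$

By (16), the expected difference of the two left sides is

$$O_\prec\Big(L^{1-\delta}\sqrt{\mathcal D}\,\langle|Y|^2+L^{5\delta}\chi\rangle^{1/2}\Big).$$

Now $r_x\ge(\log L)^{-C}$, $|Y|^2\le\zeta|P\eta|^2$ and $|Y|\le|Y|^2+\chi$. Absorbing the terms in $|Y|^2$ yields

$$\langle\zeta|P\eta|^2\rangle\prec L^{2-2\delta}\mathcal D+L^{7\delta}\langle\chi\rangle.$$

By (20), $\langle\chi\rangle\prec L^{-9\delta}q$. Since $\zeta\ge1/2$ when $|P\eta|>2L^{7\delta}$, the lemma follows. ∎

**Cubic Terms:** Fix $\varepsilon=10^{-3}$, $P=P_\varepsilon$ and $P'=P_{10\varepsilon}$. For centered one-site functions $F_x$ of uniform polynomial growth, define the symmetric bilinear form

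$$\mathcal T(K,H)=\sum_{x,y,z}K(x,y)H(x,z)\langle M_yM_zF_x\rangle.$$

For each fixed integer $\ell$, let $\mathcal E$ stand for any quantity bounded by

$$\big(C\ell^{-1/2}+C_\ell\,g^{-1/2}\big)\sqrt{mL^2\mathcal D}+O_\prec(L^{-\varepsilon}q).$$

**Lemma 4.** *We have $\mathcal T(1,1)=\mathcal E$. If $\|ZG^{-1/2}\|+\|G^{-1/2}Z\|\prec L^{-1}$, then $\mathcal T(Z,1)\prec L^{-\varepsilon}q$.*

*Proof.* Divide the rows into segments of between $\ell$ and $2\ell$ sites, and let $\Pi$ average over each segment. Let $H$ be $1$ or $\Pi$. We first show that

$$\mathcal T(K,H)\prec L^{-\varepsilon}q\qquad\text{if }K=KP\text{ and }|K(x,y)|\le CL^{4\varepsilon}/V. \tag{21}$$

We have $\mathcal T(K,H)=\sum_z\langle M_z\Phi_z\rangle$, where

$$\Phi_z=\sum_xH(x,z)\big[F_x(K\eta)_x+K(x,x)(M_xF_x-\eta_xF_x)\big].$$

Since $\|K\|_2\le CL^{4\varepsilon}$, (16) and (20) bound the contribution of $(1-P')\Phi$ by $O_\prec(L^{1-10\varepsilon}\sqrt{\mathcal D}\,L^{4\varepsilon}\sqrt{L^{3\varepsilon}q})$. This is $O_\prec(L^{-\varepsilon}q)$.

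The contribution of $P'\Phi$ is $\mathcal T(K,HP')$, whose coefficients are $O(L^{34\varepsilon}/V^2)$. Replace $M_yM_zF_x$ there by $\eta_y\eta_zF_x$. The two differ only when indices coincide, and both are centered unless all three indices coincide. By (9) and (10), the error is $O_\prec(L^{34\varepsilon}\sqrt{q/V})$.

What remains is $\langle\eta\cdot X\eta\rangle$, with $X=K^{\mathsf T}FHP'=P'XP'$. We have $\|X\|\prec L^{4\varepsilon}$. Applying (18) to each entry gives $\langle\|X\|_2^2\rangle\prec L^{68\varepsilon}q/V$. Split according to whether $|P'\eta|>2L^{70\varepsilon}$ and use Lemma 3:

$$\langle\eta\cdot X\eta\rangle\prec L^{174\varepsilon}\sqrt{q/V}+L^{-16\varepsilon}q.$$

As $V\ge L-1$ and $q\ge c$, this proves (21).

For $Z$ as in the statement, $PZP$ satisfies the hypothesis of (21), and $\|Z-PZP\|\prec L^{-\varepsilon}$. Lemma 2, with $B_x=M_xF_x$, gives $\mathcal T(Z-PZP,1)\prec L^{-\varepsilon}q$. This proves the second claim.

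For the first claim, decompose

$$\mathcal T(1,1)=\mathcal T(1-\Pi,1)+\mathcal T(1-\Pi,\Pi)+\mathcal T(\Pi(1-P),\Pi)+\mathcal T(\Pi P,\Pi).$$

The Poincaré inequality on segments gives $\|G^{1/2}(1-\Pi)\|\le C\ell$. By Lemma 2, the first two terms are at most $C_\ell\sqrt{V\mathcal D}+O_\prec(L\mathcal D)$.

For the third term, apply Lemma 2 with $K=1-P$ and

$$B_x=|I|^{-2}\sum_{y,z\in I}M_zF_y\qquad(x\in I).$$

The double sum has $L^2(\nu)$ norm $O(\ell)$, because its terms with $y\ne z$ are the products $\eta_zF_y$ of independent centered variables. Hence $\rho\le C\ell^{-1/2}$, and this term is at most $C\ell^{-1/2}\sqrt{Vg\mathcal D}+O_\prec(L^{2-\varepsilon}\mathcal D)$. The fourth term is covered by (21). Since $Vg\mathcal D=mL^2\mathcal D$, the lemma follows. ∎

**Energy Correlations:** It remains to evaluate the quadratic term of (13). We use the adjoint of the covariance equation of fluctuating hydrodynamics [2,3] to construct a test function. Fix a smooth $\theta$, and set

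$$\vartheta=\frac\theta{2\kappa},\qquad\Omega=\kappa^{1/2}G^{-1}\kappa^{1/2},\qquad U=2\kappa^{1/2}\Big(\int_0^\infty e^{-t\Omega}\vartheta e^{-t\Omega}dt\Big)\kappa^{1/2}.$$

Then $\kappa G^{-1}U+UG^{-1}\kappa=\theta$ and $-CG\le U\le CG$. Moreover,

$$G^{-1}U=\vartheta+Z,\qquad Z=\kappa^{-1/2}\tilde Z\kappa^{1/2},\qquad\tilde Z=\int_0^\infty e^{-t\Omega}[\Omega,\vartheta]e^{-t\Omega}dt.$$

The matrix $\tilde Z$ is antisymmetric, so $Z$ has zero diagonal. The discrete Leibniz rule and the Poincaré inequality give

$$\|[\Omega,\vartheta]\Omega^{-1/2}\|\le C/L. \tag{22}$$

Since $\int_0^\infty\|\Omega e^{-t\Omega}\|dt\le C\log L$, both $\tilde Z\Omega^{1/2}$ and $\Omega^{1/2}\tilde Z$ have norm $O_\prec(L^{-1})$. Multiplication by a smooth function of $u$ is bounded in the norm $|G^{-1/2}\cdot|$. Therefore $Z$ satisfies the hypothesis of Lemma 4.

Write $a_x=a(e_x)$ in $\Lambda$ and $a_x=\sigma(T_\pm)$ on the baths. The generator applied to $k^2\eta\cdot U\eta$ gives

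$$-2k\,\hat h\cdot G^{-1}U\eta+2\sum_x(G^{-1}U)(x,x)\,a_x+\sum_xU(x,x)(\Delta a)_x.$$

By (14), the first two terms equal $-2k\sum_{x,y}(G^{-1}U)(x,y)M_yM_xr_x$. Substitute $r_x=\kappa(\tau_x)+F_x$, with $F_x$ centered, and take the stationary mean:

$$k\sum_x\theta_x\langle M_x^21\rangle=\operatorname{tr}(U\Sigma)+\sum_x\omega_x\big(\langle a_x\rangle-\sigma(\tau_x)\big)-2k\,\mathcal T(\vartheta+Z,1). \tag{23}$$

Here $\Sigma_x=(\Delta\sigma(\tau))_x$, and $\omega$ is the Laplacian of the function $x\mapsto U(x,x)$. The last term is $\mathcal E$ by Lemma 4, with $\vartheta$ absorbed into $F$.

To bound $\omega$, use the transverse Fourier representation

$$G(x,x)=N^{1-d}\sum_j\frac{\cosh(\xi_jL)-\cosh(\xi_j(L-2x_1))}{2\sinh\xi_j\,\sinh(\xi_jL)}, \tag{24}$$

where the numbers $2\cosh\xi_j-2$ are the transverse eigenvalues. The term $j=0$ is read as $x_1(L-x_1)/L$. This gives the stated expansion of $g$. It also shows that the Laplacian of $x\mapsto G(x,x)$ is $O(1/d_x)$, where $d_x=\min(x_1,L-x_1)$.

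For any symmetric $U$,

$$\omega_x=\sum_{b\ni x}(\nabla U\nabla^{\mathsf T})_{bb}-2(G^{-1}U)(x,x).$$

Insert $U=G\vartheta+GZ$. For neighbours, $|G(y,y)-G(x,y)|\le1$. So the first part contributes $\vartheta_x$ times the Laplacian of $G(x,x)$, up to $O(1/L)$.

For the second part, each normalized trigonometric eigenvector with eigenvalue $\lambda$ has squared increments at most $C\lambda/V$. Hence $|G\nabla_b^{\mathsf T}|^2\le Cg\le CL$, while $\|Z\nabla^{\mathsf T}\|\prec L^{-1}$. Altogether $\omega_x\prec d_x^{-1/2}$.

We have $G(x,x)\le Cg$. Also, for a vector $z$ vanishing on the baths, $z_x^2$ is at most $d_x$ times the sum of $|\nabla_bz|^2$ along its row. These two facts give

$$\|G^{1/2}\omega\|_2^2\prec Vg/L,\qquad\|G^{1/2}\omega\|^2\prec L.$$

For any $A$, we can write

$$A(e_x)-A_{\rm eq}(\tau_x)-(A_{\rm eq}'/\kappa)(\tau_x)\,\hat h_x=M_xB_x,\qquad B_x\text{ centered}, \tag{25}$$

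and $\langle\hat h_x\rangle=0$. Lemma 2 now bounds the middle term of (23) by $O_\prec(L^{-1/2}q)$. Thus

$$\sum_x\theta_x\langle M_x^21\rangle=k^{-1}\operatorname{tr}(U\Sigma)+\mathcal E,\qquad|\operatorname{tr}(U\Sigma)|\le Cm. \tag{26}$$

**Size Dependence:** Apply (13) to $a$ and to $h$, and insert the combination $a-(\sigma'/\kappa)h$ in (12), as (2) permits. The terms linear in $\eta$ cancel. By (26) and Lemma 4,

$$L^2\mathcal D\le Cm+C\sqrt{mL^2\mathcal D}+o(q).$$

Since $\mathcal D$ is finite, we conclude that

$$L^2\mathcal D=O(m). \tag{27}$$

Next, put $y_x=\langle A(e_x)\rangle-A_{\rm eq}(\tau_x)$. Use (25) and Lemma 2 with $K=\operatorname{diag}y$, for which $\|G^{1/2}K\|\le\|G^{1/2}K\|_2\le C\sqrt g\,|y|$. This gives

$$|y|^2\prec g\,\mathcal D\,(1+L^2\mathcal D)\prec m\,Vg^2/L^4\prec m/L,$$

which proves (4) for every $N$.

Since $T_x=\tau_x+\langle\eta_x\rangle$ lies in $[T_-,T_+]$, equations (4) and (13) give

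$$\sum_x\theta_x\,\delta A_x=\tfrac12\sum_x\theta_xA_{\rm eq}''(\tau_x)\langle M_x^21\rangle+\mathcal E+o(m). \tag{28}$$

Together with (26) and (27), this proves (i).

*Proof of (ii).* Let $g\to\infty$. Taking $L\to\infty$ and then $\ell\to\infty$ shows that the errors in (26) and (28) are $o(m)$. It remains to compute $\operatorname{tr}(U\Sigma)$. Because $\kappa\tau'$ is constant,

$$\Sigma=2s\kappa\,\tau'^2/L^2+O(L^{-4}).$$

All the matrices commute with transverse translations, so we treat the transverse modes separately.

In an eigenbasis of $\Omega$ on the constant transverse mode, the trace is

$$2\sum_{i,j}\frac{\vartheta_{ij}(\kappa\Sigma)_{ij}}{\lambda_i+\lambda_j}.$$

Since $\lambda_i\ge ci^2/L^2$, the terms with $\max(i,j)>n$ total $O(1/n)$. For fixed $i$, the eigenvector and $L^2\lambda_i$ converge to their Sturm–Liouville counterparts. The limit of the trace is therefore

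$$2(\kappa\tau')^2\int_0^\infty dt\iint\frac{\theta(u)}{\kappa(\tau(u))}\,\pi_t(u,u')^2\,s(\tau(u'))\,du\,du'=\int_0^1\theta\,\bar s\,\tau'^2\,u(1-u)\,du.$$

Here we used $2\int dt\int du'\,\pi_t(u,u')^2=u(1-u)/\kappa$. This is the first term of (3).

Let $G^\perp$ be the part of $G$ on the other transverse modes. For $d=3$, (24) gives $\operatorname{tr}G^\perp=O(V)$, so these modes contribute $O(V/L^2)=o(m)$.

For $d=2$, use $U=G\vartheta+GZ$ again. If $\varphi_j$ is a normalized eigenvector of $\Omega$, then (22) gives

$$|\tilde Z\varphi_j|=|(\Omega+\lambda_j)^{-1}[\Omega,\vartheta]\varphi_j|\le CL^{-1}\lambda_j^{-1/2}.$$

On the nonconstant modes, $GZ$ therefore contributes at most

$$CL^{-3}\sum_j\lambda_j^{-3/2}\le CN^2/L^2=o(m).$$

The remaining contribution is $\sum_x\vartheta_x\Sigma_xG^\perp(x,x)$. By (24), the average over $x$ of $|G^\perp(x,x)-(2\pi)^{-1}\log N|$ is $O(1)$. This yields the second term of (3).

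*Proof of (iii).* The upper bound follows from (i). For the lower bound, let $W_y$ be the function $\beta'^2a(e_y)-\beta''h(e_y)$ minus its $\nu$-mean. It is not zero, because $\beta'\neq0$ and $\sigma'/\kappa$ is strictly increasing. By compactness in $u$, $E_\nu|W_y|\ge c$.

Put $F_y=\operatorname{sign}W_y$. Stationarity of $\sum_yF_y$ reads

$$0=\sum_{y\in\Lambda}\sum_{x\sim y}\int v\,E_\nu\Big[(t_yF_y-F_y)\Big(e^{-\alpha\beta_x}(t_xf-t_yf)+(e^{-\alpha\beta_x}-e^{-\alpha\beta_y})\,t_yf\Big)\Big]d\alpha.$$

The first part is $O(\sqrt{V\mathcal D})$ by Cauchy–Schwarz. By (8), (10) and (11), the second part equals

$$L^{-2}\sum_y\big(E_\nu|W_y|+O(\sqrt{n_y})\big)+O(V/L^4).$$

Equations (9) and (27) give $\sum_y\sqrt{n_y}=o(V)$. Hence $\mathcal D\ge cV/L^4$, and (12) shows that the average of $\beta'^2(\langle a_x\rangle-\sigma(\tau_x))$ is at least $cL^{-2}$. By (2) and (4), this average differs from the one in (iii) by $o(L^{-2})$ when $g$ is bounded. This completes the proof of the Theorem. ∎

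For these conductors, the size dependence in (1) is that of an electrical resistance between the point of observation and the baths. When the resistance diverges, one coefficient, fixed by the conductivity, the specific heat $k$ and the geometry, governs the momentum distribution, the heat flow and the equations of state. When it stays bounded, the deviations are of the order expected from a local gradient expansion.

Several problems are left open. Our statements concern smooth spatial averages, not individual sites. In cubes we have found the order of the correction but have not shown that its coefficient converges. The proof also relies on the current being an exact gradient. Whether (3) and (6) hold for the deterministic $\phi^4$ lattice, and what replaces them in the anomalous FPU chain, remains to be determined.
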